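\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{application}[theorem]{Application}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\et}{\text{\rm \'et}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\car}{\mathcal{C}}

\title{The $p$-rank stratification of Lagrangian fibrations}
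\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In characteristic $p>0$, the base of a family of abelian varieties is stratified by the $p$-rank.
For a Lagrangian fibration, the base and the fibers have the same dimension,
so the locus where the $p$-rank is at most $r$ has expected dimension $r$.

We prove that this is the actual dimension, for every $r$, for Lagrangian fibrations of hyperk\"ahler varieties over $\PP^n$
at all but finitely many primes of ordinary reduction.
The open strata are affine, and there are $(n+1)(p-1)(p^2-1)\cdots(p^n-1)$ fibers of $p$-rank zero, counted with multiplicity.
We also settle the question for the Hitchin fibration of a general curve and a simple group of rank at most two,
when $p$ does not divide the order of the Weyl group.
In this case the strata all have the expected dimension if and only if $p$ is congruent to $1$ modulo the Coxeter number.
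\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$.
An abelian variety of dimension $n$ over $k$ has $p^r$ points of order dividing $p$, where $0 \leq r \leq n$, and $r$ is called its $p$-rank.
In any family with irreducible base, each component of the locus where the $p$-rank is at most $r$ has codimension at most $n-r$ \cite{Oo}.
Equality holds for the moduli spaces of abelian varieties \cite{Ko,NO}, of curves \cite{FvdG}, and of hyperelliptic curves when $p$ is odd \cite{GP}.

For other families, the strata can be empty or too large, and even the $p$-rank of the generic fiber can be hard to find.
The proofs for curves use induction on the genus along the boundary of the moduli space.
No such induction is available for the fibers of one fixed morphism.

In this paper, we study this problem for Lagrangian fibrations.
For compact fibrations with ordinary total space, we show that all of the strata have the expected dimension, see Theorem \ref{Tcompact}.
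No genericity hypothesis is needed, and nothing is assumed about the monodromy or the singular fibers.
For Hitchin fibrations, the answer depends on a congruence condition on $p$, see Theorem \ref{Thitchin}.

\subsection{Lagrangian fibrations} \label{Slag}

Let $X$ be a complex projective hyperk\"ahler manifold of dimension $2n$, and let $f:X \to B$ be a Lagrangian fibration with connected fibers.
The smooth fibers of $f$ are abelian varieties of dimension $n$.
If $B$ is smooth, then $B \simeq \PP^n$ by a theorem of Hwang \cite{Hw}.
In that case, Matsushita proved that $f$ is equidimensional, hence flat \cite{Ma1}, and that
\begin{equation} \label{Ematsushita}
R^jf_*\OO_X \simeq \Omega^j_{\PP^n} \quad \text{for all } j,
\end{equation}
see \cite{Ma2}.
The next definition lists the properties of $f$ that we use in characteristic $p$.

\begin{definition} \label{Dtype}
A flat projective morphism $f:X \to \PP^n$ over $k$, with $n \geq 1$, is {\it of Lagrangian type} if:
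\begin{enumerate}
\item $f_*\OO_X=\OO_{\PP^n}$ and every sheaf $R^jf_*\OO_X$ is locally free;
\item $R^1f_*\OO_X \simeq \Omega^1_{\PP^n}$;
\item $\dim_k H^2(X,\OO_X)=1$.
\end{enumerate}
We say that $X$ is {\it ordinary} if Frobenius is non-zero on $H^2(X,\OO_X)$.
\end{definition}

A Lagrangian fibration over $\PP^n$ which is defined over a number field has reduction of Lagrangian type at all but finitely many primes.

The {\it $p$-rank} of a fiber $X_b$, smooth or not, is $\dim_{\FF_p} H^1_{\et}(X_b,\FF_p)$.
Let $V_r \subset \PP^n$ be the locus where the $p$-rank is at most $r$, and let $V_{-1}$ be empty.

\subsection{Elliptic K3 surfaces} \label{Selliptic}

The case $n=1$ is classical.
If $f:X \to \PP^1$ is an elliptic K3 surface, then $V_0$ is the zero locus of the Hasse invariant, which is a binary form of degree $2(p-1)$.
Frobenius acts on $H^2(X,\OO_X)$ by the middle coefficient of this form.
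Thus, if $X$ is ordinary, then $V_0$ consists of $2(p-1)$ points, counted with multiplicity.

The hypothesis on $X$ cannot be dropped.
Suppose $p \geq 5$ and $p \equiv 2 \bmod 3$, and let $a(t)$ be squarefree of degree $12$.
Every fiber of the K3 surface $y^2=x^3+a(t)$ is supersingular or cuspidal, so $V_0=\PP^1$.

\subsection{Main results}

The first result extends the description in Section \ref{Selliptic} to every dimension and every stratum.

\begin{theorem} \label{Tcompact}
Suppose $f:X \to \PP^n$ is of Lagrangian type and $X$ is ordinary.
\begin{enumerate}
\item For $0 \leq r \leq n$, the locus $V_r$ is non-empty and closed, of pure dimension $r$.
\item Each stratum $V_r-V_{r-1}$ is affine, and $V_r$ is connected if $r \geq 1$.
\item The number of points of $V_0$, counted with the positive multiplicities defined in Section \ref{Scount}, is
\[(n+1)\prod_{i=1}^n (p^i-1).\]
\end{enumerate}
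\end{theorem}

The best known non-compact Lagrangian fibrations are the Hitchin fibrations.
Let $C$ be a smooth projective connected curve of genus $g \geq 2$ over $k$.
Let $G$ be a simple group with Weyl group $W$ and Coxeter number $h$.
The base of the Hitchin fibration is an affine space $A$ of dimension $N=(g-1)\dim G$.
Each point of $A$ determines a generalized Prym variety of dimension $N$, and we write $Z_r \subset A$ for the locus where its $p$-rank is at most $r$.
The definitions are in Section \ref{Scameral}.
The groups of rank at most two have types $A_1$, $A_2$, $B_2$, $G_2$, for which $h=2$, $3$, $4$, $6$ respectively.

\begin{theorem} \label{Thitchin}
Suppose $G$ is simple of rank at most two and $p \nmid |W|$. Let $g \geq 2$.
\begin{enumerate}
\item Suppose $p \equiv 1 \bmod h$. For all $C$ in a dense open subset of $\cM_g$ and all $0 \leq r \leq N$, the locus $Z_r$ is non-empty of pure dimension $r$.
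\item Suppose $p \not\equiv 1 \bmod h$. For every $C$, the locus $Z_0$ has dimension at least $(2h-4)(g-1)>0$.
\end{enumerate}
\end{theorem}

We do not settle the question for groups of rank three or more, see Remark \ref{Rhigher}.
Both theorems include the singular fibers; we do not determine whether the general fiber over a component of a given stratum is smooth.

\subsection{Applications}

Theorem \ref{Tcompact} gives information about the reductions of a hyperk\"ahler variety of any deformation type.

\begin{application} \label{Aintro}
Let $f:X \to \PP^n$ be a Lagrangian fibration of a hyperk\"ahler variety over a number field.
After a finite extension of the field, the conclusions of Theorem \ref{Tcompact} hold for the reduction of $f$ at a set of primes of density one.
\end{application}

The second application is about the curves in a linear system on an ordinary K3 surface, and holds for every $p$.
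The third is about the double covers of a general curve that are defined by quadratic differentials.
See Section \ref{Sapplication}.

\subsection{Earlier work}

The inequality $\dim V_r \geq r$, for non-empty $V_r$, is a form of Oort's purity theorem \cite{Oo}.
Lemma \ref{Lpurity} is a standard version of purity in terms of affine morphisms, compare \cite{Va}; we include its proof.
Faber and van der Geer \cite{FvdG} combine purity with an upper bound on the dimension of the $p$-rank zero locus, and we follow the same plan.
What is new here is the way that upper bound is obtained.

The relation between Frobenius splittings of a total space and the Hasse invariant of its fibers is studied by Das and Schwede \cite{DS}.
It concerns the divisor $V_{n-1}$ and not the deeper strata.
Maps $F^*\Omega^1 \to \Omega^1$ and their fixed points also occur in the work of Achinger, Witaszek and Zdanowicz on liftings of Frobenius \cite{AWZ}.
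The product in Theorem \ref{Tcompact}(3) is the one in van der Geer's formula for the class of the $p$-rank zero locus in the moduli space of abelian varieties \cite{vdG}.

For the Hitchin fibration, Ng\^o \cite{Ng} studies the stratification of the base by the dimension of the affine part of the Prym variety.
Computing a Frobenius operator on quadratic differentials by passing to a totally degenerate curve is an idea of Mochizuki \cite{Mo}.
The constraint used in Theorem \ref{Thitchin}(2), that Frobenius permutes eigenspaces of different dimensions, is familiar from Bouw's work on cyclic covers \cite{Bo}.

\subsection{Outline of paper}

Section \ref{Snotation} contains background on Frobenius operators and a criterion for their strata to have the expected dimension.
Theorem \ref{Tcompact} is proved in Section \ref{Scompact} and Theorem \ref{Thitchin} in Section \ref{Shitchin}.
Section \ref{Sapplication} contains the applications.

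\section{Notation and background} \label{Snotation}

Points are closed points unless stated otherwise, and locally closed subsets have their reduced structure.

\subsection{Frobenius operators}

\subsubsection{The stable rank}

Let $q$ be a power of $p$.
Let $H$ be a finite-dimensional $k$-vector space and $\varphi:H \to H$ an additive map with $\varphi(cx)=c^q\varphi(x)$.
Then $H$ is the direct sum of a subspace on which $\varphi$ is nilpotent and a subspace on which $\varphi$ is bijective.
The dimension of the latter is the {\it stable rank} of $\varphi$.
It equals $\dim_{\FF_q}\ker(\varphi-1)$.
It is additive in short exact sequences and does not change when $\varphi$ is multiplied by a non-zero scalar.

If $Y$ is a proper $k$-scheme, then the Artin-Schreier sequence shows that $\dim_{\FF_p} H^j_{\et}(Y,\FF_p)$ is the stable rank of Frobenius on $H^j(Y,\OO_Y)$.

\subsubsection{Purity}

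Let $E$ be a vector bundle of rank $N$ on a $k$-variety $B$.
A {\it $q$-linear operator} on $E$ is an additive map of sheaves $\varphi:E \to E$ such that $\varphi(cx)=c^q\varphi(x)$ for local sections $c$ of $\OO_B$.
When $q=p$, this is the same as a linear map $F^*E \to E$, where $F$ is the absolute Frobenius.
Let $Z_r(\varphi)$, or just $Z_r$, be the set of $b \in B$ at which the stable rank of $\varphi$ is at most $r$.

\begin{lemma} \label{Lpurity}
Suppose $B$ is irreducible and $0 \leq r \leq N$.
\begin{enumerate}
\item The set $Z_r$ is closed, and the inclusion of $Z_r-Z_{r-1}$ in $Z_r$ is an affine morphism.
\item If $Y \subset Z_r$ is closed and irreducible and $Y \not\subset Z_{r-1}$, then every component of $Y \cap Z_{r-1}$ has dimension $\dim Y-1$.
\item Every component of $Z_r$ has codimension at most $N-r$ in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
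\item In a local trivialization, $\varphi(x)=Mx^{(q)}$ for a matrix $M$.
The equations $x-Mx^{(q)}=0$ define a closed subscheme $\Gamma$ of the total space of $E$.
Their Jacobian matrix with respect to $x$ is the identity, so $\Gamma \to B$ is affine and \'etale.
In particular, the zero section is open and closed in $\Gamma$.
Hence the $r$-tuples that are linearly independent over $\FF_q$ form an open and closed subscheme $I_r$ of the $r$-fold fiber power of $\Gamma$.

The morphism $I_r \to B$ is affine and \'etale with image $B-Z_{r-1}$, so $Z_{r-1}$ is closed.
Its restriction over $Z_r$ is a ${\rm GL}_r(\FF_q)$-torsor over $Z_r-Z_{r-1}$.
Thus $Z_r-Z_{r-1}$ is the quotient, by a finite group, of a scheme that is affine over $Z_r$.

\item By part 1, the open immersion $Y-Z_{r-1} \to Y$ is affine. Its complement thus has pure codimension one.

\item Use descending induction on $r$, starting with $Z_N=B$.
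A component of $Z_{r-1}$ lies in some component $Y$ of $Z_r$.
Either it equals $Y$, or it has dimension $\dim Y-1$ by part 2. \qedhere
\end{enumerate}
\end{proof}

\subsection{A criterion for cones}

\begin{proposition} \label{Pcone}
Let $A$ be a vector space of dimension $N$ on which $\GG_m$ acts linearly with positive weights.
Let $\varphi$ be a $p$-linear operator on a vector bundle of rank $N$ on $A$, whose stable rank is constant on $\GG_m$-orbits.
Suppose $Z_0=\{0\}$.
Then, for $0 \leq r \leq N$, the set $Z_r$ has pure dimension $r$ and $Z_r-Z_{r-1}$ is affine.
\end{proposition}

\begin{proof}
The last claim follows from Lemma \ref{Lpurity}(1), since $A$ is affine.
For the first, use induction on $r$; the case $r=0$ is the hypothesis.
Let $r \geq 1$ and let $Y$ be a component of $Z_r$.
By Lemma \ref{Lpurity}(3), $\dim Y \geq r$, so $Y \not\subset Z_{r-1}$.
Since $\GG_m$ is connected, it preserves $Y$.
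Since $Y$ is closed and the weights are positive, $0 \in Y$.
So $Y \cap Z_{r-1}$ is non-empty, and Lemma \ref{Lpurity}(2) gives $\dim Y-1 \leq \dim Z_{r-1}=r-1$.
\end{proof}

\subsection{An example and an overview}

\begin{example} \label{Ediagonal}
On $A=\Aff^N$, consider the operator with diagonal matrix ${\rm diag}(x_1^{p-1},\ldots,x_N^{p-1})$.
Its stable rank at $x$ is the number of non-zero coordinates of $x$.
Thus $Z_r$ is the union of the coordinate subspaces of dimension $r$.
\end{example}

Both theorems are proved by reducing to Proposition \ref{Pcone}.

For a compact fibration, the Hasse-Witt operator has rank $n$, while the cone over the base has dimension $n+1$.
The missing rank is supplied by $H^2(X,\OO_X)$, which is spanned by the class of the Euler sequence.
When $X$ is ordinary, the Hasse-Witt operator extends to the middle term of that sequence, and the extension is not nilpotent at any point of $\PP^n$.

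For a Hitchin fibration, the base is already a cone of the correct dimension.
The condition $Z_0=\{0\}$ is open in families of stable curves, and we check it on a totally degenerate curve.
There, Frobenius is block triangular, with one block for each node and one for each component.
In type $A_1$ only the nodes contribute, and the operator is the one in Example \ref{Ediagonal}, up to scaling.

\section{Compact fibrations} \label{Scompact}

In this section, $f:X \to \PP^n$ is of Lagrangian type and $E=R^1f_*\OO_X$.
Since $f$ is flat and all of the sheaves $R^jf_*\OO_X$ are locally free, their formation commutes with base change.
The $p$th power map on $\OO_X$ induces a $p$-linear operator $\varphi$ on $E$, whose fiber at $b$ is Frobenius on $H^1(X_b,\OO)$.
Thus $V_r=Z_r(\varphi)$.

\subsection{Extending the Hasse-Witt operator}

\begin{proposition} \label{Pextend}
Suppose $X$ is ordinary.
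There is a square matrix $M(x)$ of size $n+1$, whose entries are forms of degree $p-1$ in $x_0,\ldots,x_n$, with the following property.
If $x \in k^{n+1}$ is non-zero and the fiber of $f$ over $[x]$ has $p$-rank $r$, then the operator $v \mapsto M(x)v^{(p)}$ has stable rank $r+1$.
\end{proposition}

\begin{proof}
Since $f_*\OO_X=\OO$ and $H^2(\PP^n,\OO)=H^3(\PP^n,\OO)=0$, the Leray spectral sequence gives an injection
\[H^1(\PP^n,E) \hookrightarrow H^2(X,\OO_X).\]
It commutes with Frobenius, because the spectral sequence is functorial for endomorphisms of $\OO_X$ as a sheaf of abelian groups.
Both spaces have dimension one.
Since $X$ is ordinary, there is a non-zero class $\epsilon \in H^1(\PP^n,E)$ with $\varphi(\epsilon)=\epsilon$.

Consider the extension with class $\epsilon$:
\begin{equation} \label{Eeuler}
0 \to E \to \tilde{E} \to \OO \to 0.
\end{equation}
Under the isomorphism $E \simeq \Omega^1$, the class $\epsilon$ is a non-zero multiple of the class of the Euler sequence.
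Hence $\tilde{E} \simeq \OO(-1)^{n+1}$.

The class $\varphi(\epsilon)$ is obtained by pulling back \eqref{Eeuler} by $F$ and pushing out along $F^*E \to E$.
So the equality $\varphi(\epsilon)=\epsilon$ gives a linear map $F^*\tilde{E} \to \tilde{E}$ which restricts to $\varphi$ on $F^*E$ and induces the identity on $F^*\OO=\OO$.
By additivity, its stable rank at each point is one more than that of $\varphi$.
Finally, a linear map $\OO(-p)^{n+1} \to \OO(-1)^{n+1}$ is a matrix of forms of degree $p-1$.
\end{proof}

\subsection{The dimension of the strata}

\begin{proof}[Proof of Theorem \ref{Tcompact}(1) and (2)]
Let $\Phi$ be the operator $v \mapsto M(x)v^{(p)}$ on the trivial bundle of rank $n+1$ on $\Aff^{n+1}$.
Note that $M(0)=0$.
By Proposition \ref{Pextend}, the stable rank of $\Phi$ is positive at each $x \neq 0$ and is invariant under scaling.
Thus $Z_0(\Phi)=\{0\}$, and $Z_{r+1}(\Phi)$ is the cone over $V_r$.
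By Proposition \ref{Pcone}, this cone has pure dimension $r+1$. This proves part 1.

The variety $Z_{r+1}(\Phi)-Z_r(\Phi)$ is affine and is a $\GG_m$-torsor over $V_r-V_{r-1}$.
Since $\GG_m$ is reductive, $V_r-V_{r-1}$ is affine.

For connectedness, suppose $1 \leq r<n$.
The open set $\PP^n-V_r$ has a stratification by $n-r$ affine varieties, each of which is dense in its union with the smaller ones.
By \cite{RV}, a variety with such a stratification has coherent cohomological dimension at most $n-r-1$.
This is less than $n-1$.
By \cite[Chapter III, Theorem 3.2]{Ha}, a closed subset of $\PP^n$ is connected if its complement has cohomological dimension less than $n-1$.
\end{proof}

\subsection{The number of fibers of $p$-rank zero} \label{Scount}

Let $T \to \PP^n$ be the total space of the bundle $\Hom(F^*E,E)$, and let $\cN \subset T$ be the closed set of nilpotent operators.
The operator $\varphi$ is a section of $T$, and $V_0=\varphi^{-1}(\cN)$.

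\begin{lemma} \label{Lclass}
The variety $\cN$ is irreducible of codimension $n$ in $T$.
Its class is the pull-back of
\[\prod_{i=1}^n(p^i-1) \cdot c_n(E^\vee).\]
\end{lemma}

\begin{proof}
Let $\rho:{\rm Fl} \to \PP^n$ be the bundle of complete flags $0=E_0 \subset E_1 \subset \cdots \subset E_n=E$.
Let $\tilde{\cN} \subset {\rm Fl} \times_{\PP^n} T$ be the sub-bundle of maps $\psi$ with $\psi(F^*E_i) \subset E_{i-1}$ for all $i$.
It is irreducible, of relative dimension $n^2-n$ over $\PP^n$, and its image in $T$ is $\cN$.

On the open subset of $\cN$ where $\psi^{n-1} \neq 0$, the iterate $\psi^j:F^{j*}E \to E$ has constant rank $n-j$.
Its image is then a sub-bundle, and this sub-bundle is the only possible choice for $E_{n-j}$.
So $\tilde{\cN} \to \cN$ is birational, and $\cN$ has codimension $n$.

Let $y_i=-c_1(E_i/E_{i-1})$.
The quotient of $\Hom(F^*E,E)$ by $\tilde{\cN}$ has Chern roots $py_i-y_j$ for $i \leq j$.
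The relative tangent bundle of $\rho$ has Chern roots $y_i-y_j$ for $i<j$.
By the push-forward formula for flag bundles, $[\cN]$ is the pull-back of
\[\rho_*\prod_{i \leq j}(py_i-y_j)
=(p-1)^n\, y_1 \cdots y_n \sum_{w \in S_n} w\left(\prod_{i<j}\frac{py_i-y_j}{y_i-y_j}\right).\]
The last sum equals $\prod_{i=1}^n (p^i-1)/(p-1)$ by \cite[Chapter III, (1.4)]{Mac}, applied with the variables in reverse order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcompact}(3)]
By part 1, the set $V_0$ is finite.
So the section $\varphi$ meets $\cN$ properly in the smooth variety $T$.
Define the {\it multiplicity} of a point of $V_0$ to be the intersection multiplicity there, which is a positive integer.
Since $E^\vee$ is the tangent bundle of $\PP^n$, the class $c_n(E^\vee)$ has degree $n+1$.
The result follows from Lemma \ref{Lclass}.
\end{proof}

\section{Hitchin fibrations} \label{Shitchin}

In this section, $G$ is simple of rank at most two and $p \nmid |W|$.
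The curve $C$ is allowed to be any stable curve of genus $g \geq 2$, and $\omega$ denotes its dualizing sheaf.

\subsection{Cameral covers} \label{Scameral}

Let $\Lambda$ be the coroot lattice and $\ft=\Lambda \otimes k$.
Let $\sigma:\ft \to \ft$ be the $p$-linear bijection that fixes the image of $\Lambda$. It commutes with $W$.

If $G$ has rank one, let $e$ be a basis of $\ft$ with dual coordinate $u$.
Then $k[\ft]^W=k[u^2]$, and the module $(k[\ft] \otimes \ft)^W$ is free on $\theta_1=ue$.

If $G$ has rank two, then $W$ is dihedral of order $2h$.
Choose a basis $e,e'$ of $\ft$ on which a Coxeter element acts by $\zeta,\zeta^{-1}$, where $\zeta$ has order $h$,
and such that a reflection exchanges $e$ and $e'$.
Let $u,v$ be the dual coordinates.
Then $k[\ft]^W=k[uv,u^h+v^h]$, and the module $(k[\ft] \otimes \ft)^W$ is free on
\[\theta_1=ue+ve', \qquad \theta_2=v^{h-1}e+u^{h-1}e'.\]

\begin{definition} \label{Dhitchin}
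In rank two, the {\it Hitchin base} is $A=H^0(C,\omega^2) \oplus H^0(C,\omega^h)$.
For $a=(a_2,a_h) \in A$, the {\it cameral cover} $\pi:C_a \to C$ is the subscheme of the total space of $\ft \otimes \omega$ defined by
\[uv=a_2, \qquad u^h+v^h=a_h.\]
In rank one, $A=H^0(C,\omega^2)$ and $C_a$ is defined by $u^2=a_2$.
In both cases, let
\[Q_a=(\pi_*\OO_{C_a} \otimes_{\ZZ} \Lambda)^W,\]
with the $p$-linear operator $\varphi(s \otimes \lambda)=s^p \otimes \lambda$.
The {\it $p$-rank} of $a$ is the stable rank of $\varphi$ on $H^1(C,Q_a)$.
\end{definition}

The space $H^1(C,Q_a)$, with the operator $\varphi$, is the restricted Lie algebra of the generalized Prym variety, namely the identity component of $(\Jac(C_a) \otimes \Lambda)^W$.
So Definition \ref{Dhitchin} gives the $p$-rank of that group.
When $C$ and $C_a$ are smooth, it is an abelian variety, and it is isogenous to the components of the Hitchin fiber over $a$, see \cite{DG} and \cite[Section 4]{Ng}.

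Since $p \nmid |W|$, taking $W$-invariants commutes with base change.
Thus $\theta_1$ and $\theta_2$ give an isomorphism
\[Q_a \simeq \omega^{-1} \oplus \omega^{1-h}\]
in rank two, and $Q_a \simeq \omega^{-1}$ in rank one.
By Riemann-Roch, $A$ and $H^1(C,Q_a)$ have the same dimension $N$, which is $(2h+2)(g-1)$ in rank two and $3(g-1)$ in rank one.
As $a$ varies, the spaces $H^1(C,Q_a)$ form a vector bundle of rank $N$ on $A$ with a $p$-linear operator. Its strata are the loci $Z_r$ of Theorem \ref{Thitchin}.

Let $\GG_m$ act on $H^0(C,\omega^j)$ with weight $j$.
Scaling $\ft \otimes \omega$ identifies the cameral covers attached to the points of an orbit, so the $p$-rank is constant on orbits.
Also $0 \in Z_0$, because the coordinates on $\ft$ are nilpotent on the cameral cover of $a=0$.

\subsection{The action of Frobenius when $a_2=0$}

In rank two, $h \in \{3,4,6\}$ and so $p \equiv \pm 1 \bmod h$.

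\begin{lemma} \label{Laction}
Suppose $G$ has rank two and $a=(0,b)$. There is a constant $\gamma \neq 0$ such that:
\begin{enumerate}
\item if $p \equiv 1 \bmod h$, then $\varphi(\theta_1)=\gamma\, b^{(p-1)/h}\theta_1$ and $\varphi(\theta_2)=\gamma\, b^{(p-1)(h-1)/h}\theta_2$;
\item if $p \equiv -1 \bmod h$, then $\varphi(\theta_1)=\gamma\, b^{(p+1-h)/h}\theta_2$ and $\varphi(\theta_2)=\gamma\, b^{(p(h-1)-1)/h}\theta_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Coxeter element acts on $\sigma(e)$ by $\zeta^p$, and $\sigma$ commutes with the reflection exchanging $e$ and $e'$.
So $(\sigma(e),\sigma(e'))$ equals $(\gamma e,\gamma e')$ in the first case and $(\gamma e',\gamma e)$ in the second.
Since $uv=0$ on $C_a$, we have $b^ju^i=u^{hj+i}$ and $b^jv^i=v^{hj+i}$ for $i \geq 1$ and $j \geq 0$.
The formulae follow by substituting these into
\[\varphi(\theta_1)=u^p\sigma(e)+v^p\sigma(e'), \qquad \varphi(\theta_2)=v^{p(h-1)}\sigma(e)+u^{p(h-1)}\sigma(e'). \qedhere\]
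\end{proof}

\begin{proof}[Proof of Theorem \ref{Thitchin}(2)]
Since $p$ is odd, the hypothesis implies that $G$ has rank two and $p \equiv -1 \bmod h$.
Restrict to the subspace $H^0(C,\omega^h)$ of $A$, which has dimension $(2h-1)(g-1)$.
By Lemma \ref{Laction}(2), $\varphi$ maps each of $H^1(C,\omega^{-1})$ and $H^1(C,\omega^{1-h})$ to the other.
So $\varphi$ is nilpotent whenever $\varphi^2$ is nilpotent on $H^1(C,\omega^{-1})$.
This restriction of $\varphi^2$ is a $p^2$-linear operator on a bundle of rank $3(g-1)$, and it is nilpotent at the origin.
By Lemma \ref{Lpurity}(3) with $q=p^2$, it is nilpotent on a set of dimension at least $(2h-1)(g-1)-3(g-1)$.
\end{proof}

\subsection{A computation on the projective line}

\begin{lemma} \label{Lline}
Suppose $p-1=dh$. Let $b \in H^0(\PP^1,\OO(h))$ be non-zero, with at least three distinct zeros.
Then the operator $\psi(z)=b^{d(h-1)}z^p$ on $H^1(\PP^1,\OO(1-h))$ is not nilpotent.
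\end{lemma}

\begin{proof}
Choose a coordinate $x$ such that $b(\infty) \neq 0$.
After scaling, $b=\prod_{i=1}^s(x-x_i)^{m_i}$, where the $x_i$ are distinct, $m_i \geq 1$, $\sum m_i=h$ and $s \geq 3$.
Let
\[c=\prod_{i=1}^s(x-x_i)^{m_i-1}, \qquad \beta=b^{d(h-1)}c^{1-p}=\prod_{i=1}^s(x-x_i)^{d(h-m_i)}.\]
Note that $\deg \beta=(p-1)(s-1)$.
Multiplication by $c$ gives a surjection $H^1(\OO(1-h)) \to H^1(\OO(1-s))$, which carries $\psi$ to the operator $\psi'(z)=\beta z^p$.
The target has dimension $s-2 \geq 1$, so it suffices to show that $\psi'$ is bijective.

By Serre duality, the transpose of $\psi'$ is the map $P\,dx \mapsto \car(\beta P\,dx)$ on polynomials $P$ of degree at most $s-3$, where $\car$ is the Cartier operator.
Suppose $\car(\beta P\,dx)=0$.
Then $\beta P=R'$ for a polynomial $R$ of degree at most $p(s-1)-1$.
Choose a polynomial $S$ of degree at most $s-1$ with $S(x_i)^p=R(x_i)$ for all $i$, and replace $R$ by $R-S^p$.
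Now $R'=\beta P$, $\deg R \leq p(s-1)$, and $R(x_i)=0$ for all $i$.

The derivative $R'$ vanishes at $x_i$ to order at least $d(h-m_i)$, and $d(h-m_i)<p$.
So $R$ vanishes at $x_i$ to order at least $d(h-m_i)+1$.
The sum of these orders is
\[(p-1)(s-1)+s=p(s-1)+1>\deg R.\]
Thus $R=0$ and $P=0$.
\end{proof}

\subsection{Totally degenerate curves}

A stable curve is {\it totally degenerate} if each component of its normalization is a projective line containing exactly three points above nodes.
Such curves exist in every genus $g \geq 2$.

\begin{proposition} \label{Pdegenerate}
If $p \equiv 1 \bmod h$ and $C$ is totally degenerate, then $Z_0=\{0\}$.
\end{proposition}

\begin{proof}
Let $\nu:\coprod_j L_j \to C$ be the normalization.
The pull-back of $\omega$ to each line $L_j$ is $\OO(1)$, so $H^0(L_j,\nu^*Q_a)=0$.
Thus the normalization sequence gives an exact sequence, compatible with $\varphi$,
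\[0 \to \bigoplus_{x \text{ a node}} Q_a|_x \to H^1(C,Q_a) \to \bigoplus_j H^1(L_j,\nu^*Q_a) \to 0.\]
Suppose $a \in Z_0$. Then $\varphi$ is nilpotent on each summand on the left and on the right.

We first show that $a$ vanishes at every node $x$.
After trivializing $\omega$ at $x$, the reduced fiber of $C_a$ over $x$ is the $W$-orbit of some $t \in \ft$.
Evaluation at $t$ gives a surjection from $Q_a|_x$ onto the subspace $\ft^{W_t}$ fixed by the stabilizer of $t$.
This surjection carries $\varphi$ to $\sigma$, which is injective.
So $\ft^{W_t}=0$. Since $t \in \ft^{W_t}$, it follows that $t=0$ and $a(x)=0$.

On each $L_j$, the section $a_2$ of $\OO(2)$ now has three zeros. Hence $a_2=0$, which completes the proof in rank one.

In rank two, suppose $a_h$ is non-zero on some $L_j$.
It has at least three distinct zeros there.
By Lemma \ref{Laction}(1), the summand $H^1(L_j,\OO(1-h))$ of $H^1(L_j,\nu^*Q_a)$ is preserved by $\varphi$,
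which acts on it as a non-zero multiple of the operator in Lemma \ref{Lline}.
That operator is not nilpotent, which is a contradiction. So $a_h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thitchin}(1)]
On every stable curve, $H^1(\omega^j)=0$ and $H^0(\omega^{1-j})=0$ for $j \geq 2$.
So the Hitchin bases form a graded vector bundle $\mathcal{A}$ over the stack $\overline{\cM}_g$,
and the spaces $H^1(C,Q_a)$ form a vector bundle on $\mathcal{A}$ with a $p$-linear operator.
By Lemma \ref{Lpurity}(1), applied on \'etale charts, the locus in $\mathcal{A}$ where this operator is nilpotent is closed.
It is stable under $\GG_m$, so it defines a closed subset of the weighted projectivization of $\mathcal{A}$.
The latter is proper over $\overline{\cM}_g$.
Hence the curves for which $Z_0=\{0\}$ form an open subset of $\overline{\cM}_g$.

This subset is non-empty by Proposition \ref{Pdegenerate}.
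Since $\overline{\cM}_g$ is irreducible, it meets $\cM_g$ in a dense open subset.
For the curves in this subset, the result follows from Proposition \ref{Pcone}.
\end{proof}

\begin{remark} \label{Rhigher}
The argument at the nodes in Proposition \ref{Pdegenerate} applies to a group of any rank.
In rank at least three, however, more than one invariant can be non-zero on a line $L_j$.
The cameral cover of $L_j$ then need not be built from a cyclic cover, and we do not have a substitute for Lemma \ref{Lline}.
\end{remark}

\section{Applications} \label{Sapplication}

\subsection{Reductions of hyperk\"ahler varieties}

The next result is a more precise form of Application \ref{Aintro}.
The proof that there are many ordinary primes is a known argument, given by Ogus \cite[Section 2]{Og} and, for K3 surfaces, by Bogomolov and Zarhin \cite{BZ}.

\begin{application} \label{Anumberfield}
Let $f:X \to \PP^n$ be a Lagrangian fibration, with connected fibers, of a projective hyperk\"ahler variety over a number field $K$.
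\begin{enumerate}
\item The conclusions of Theorem \ref{Tcompact} hold at all but finitely many of the primes at which the reduction of $X$ is ordinary.
\item After a finite extension of $K$, these primes have density one.
\end{enumerate}
\end{application}

\begin{proof}
\begin{enumerate}
\item By the results recalled in Section \ref{Slag}, in particular \eqref{Ematsushita}, $f$ has the properties in Definition \ref{Dtype} over $\overline{K}$.
They spread out over a ring of $S$-integers. So the reduction is of Lagrangian type at all but finitely many primes.

\item Let $m$ be the second Betti number of $X$, and choose a prime $\ell>2m$.
Enlarge $K$ so that its Galois group acts trivially on $\mu_\ell$ and on the reduction modulo $\ell$ of a stable lattice in $H=H^2_{\et}(X_{\overline{K}},\QQ_\ell)$.
Then the Zariski closure of the image of Galois on $H(1)$ is connected.
It is not unipotent, because $H^2(X,\OO_X) \neq 0$ and so $H(1)$ has a non-zero Hodge-Tate weight.
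By the $\ell$-adic Chebotarev theorem \cite{Se}, the primes whose Frobenius is unipotent on $H(1)$ have density zero.

Consider any other prime of good reduction with residue field $\FF_p$, where $p \neq \ell$. These primes have density one.
The trace $\tau$ of geometric Frobenius on $H$ is an integer with $|\tau| \leq mp$ and $\tau \equiv m \bmod \ell$. Also $p \equiv 1 \bmod \ell$.
If $p \mid \tau$, then $\tau/p \equiv m \bmod \ell$ and $|\tau/p| \leq m$, so $\tau=mp$.
Then all of the eigenvalues equal $p$, which was excluded.

So $p \nmid \tau$.
By \cite{KM}, the second crystalline cohomology group of the reduction $\overline{X}$ has a non-zero part of slope zero.
This part has the same dimension as $H^2_{\et}(\overline{X},\QQ_p)$ by \cite[II.5]{Il}.
Hence $H^2_{\et}(\overline{X},\FF_p) \neq 0$, and Frobenius is non-zero on $H^2(\overline{X},\OO)$. \qedhere
\end{enumerate}
\end{proof}

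\subsection{Curves on K3 surfaces}

The smooth fibers of a Beauville-Mukai system are the Jacobians of the smooth curves in a linear system on a K3 surface.
In this case no primes need to be excluded.

\begin{application} \label{AK3}
Let $S$ be an ordinary K3 surface over $k$, and let $L$ be a globally generated line bundle with $L^2=2g-2>0$.
For $0 \leq r \leq g$, the curves in $|L| \simeq \PP^g$ of $p$-rank $r$ form a non-empty affine variety of pure dimension $r$.
In particular, $|L|$ contains at most $(g+1)\prod_{i=1}^g(p^i-1)$ smooth supersingular curves.
\end{application}

\begin{proof}
Since $L$ is big and nef, $H^1(S,L^{-1})=0$ and $h^0(S,L)=g+1$, see \cite[Chapter 2]{Hu}.
Let $X \subset S \times |L|$ be the universal curve and $f:X \to |L|$ the projection, which is flat.
Pushing forward the sequence
\[0 \to L^{-1} \boxtimes \OO(-1) \to \OO \to \OO_X \to 0\]
shows that $f_*\OO_X=\OO$ and gives an exact sequence
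\[0 \to R^1f_*\OO_X \to H^2(S,L^{-1}) \otimes \OO(-1) \to H^2(S,\OO_S) \otimes \OO \to 0.\]
By Serre duality, this is the Euler sequence of $|L|$.
Since $L$ is globally generated, $X$ is a projective bundle over $S$.
Thus $H^2(X,\OO_X)=H^2(S,\OO_S)$, compatibly with Frobenius.
So $f$ is of Lagrangian type and $X$ is ordinary, and Theorem \ref{Tcompact} applies.
The last claim holds because a supersingular curve has $p$-rank zero.
\end{proof}

\subsection{Quadratic differentials}

\begin{application}
Suppose $p$ is odd and $C$ is a general curve of genus $g \geq 2$.
For $a \in H^0(C,\omega^2)$, let $C_a$ be the double cover $u^2=a$ in the total space of $\omega$.
For $0 \leq r \leq 3g-3$, the set of $a$ for which the $p$-rank of $C_a$ exceeds that of $C$ by exactly $r$ is non-empty of pure dimension $r$.
In particular, the $p$-rank of $C_a$ is larger than that of $C$ for every $a \neq 0$.
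\end{application}

\begin{proof}
In type $A_1$, the sheaf $Q_a$ is the anti-invariant part of $\pi_*\OO_{C_a}$.
So there is a decomposition $H^1(C_a,\OO)=H^1(C,\OO) \oplus H^1(C,Q_a)$, compatible with Frobenius.
The result follows from Theorem \ref{Thitchin}(1) with $h=2$, since a cone of dimension zero is the origin.
\end{proof}

\end{document}
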